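\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\md}{mid}

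\begin{document}
\title{The dual graph of a stable log curve from\\ its five-step unipotent fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chiarellotto, Di Proietto and Shiho showed that the outer monodromy action on the unipotent log de Rham fundamental group of a stable log curve detects whether the curve is smooth. We show that it determines the whole dual graph, with the genera, the marked points and the thicknesses of the nodes up to a common factor, and that it determines nothing more. The five-step nilpotent quotient suffices, and no integral structure is needed. The number five is optimal for every type $(g,r)\neq(1,1)$ with $g\geq1$. In genus zero two steps suffice. The proof is purely algebraic.
\end{abstract}

\tableofcontents

\section*{Introduction}

When a hyperbolic curve degenerates, one may ask how much of the special fiber can be read from the monodromy action on the fundamental group. The known answers are of three kinds.
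\begin{enumerate}
\item[(1)] Oda \cite{Od} proved that the outer monodromy on the $l$-adic unipotent fundamental group detects good reduction, and Andreatta--Iovita--Kim \cite{AIK} proved a $p$-adic analogue. Chiarellotto--Di Proietto--Shiho \cite[Theorem 6.5]{CDS} proved the de Rham statement by algebraic means: the outer monodromy of a stable log curve over the standard log point is trivial exactly when the curve is smooth. Recently Duan \cite{Du} showed that the commutator quotient of a truncated group algebra already detects good reduction.
\item[(2)] More is known in the presence of an integral structure. Asada--Matsumoto--Oda \cite{AMO} read numerical invariants of the dual graph from the pro-$l$ monodromy. Mochizuki \cite{Mo} recovered the dual graph from the whole pro-$l$ group with its outer inertia action, by using its open subgroups. For metric graphs there are the Torelli theorem of Caporaso--Viviani \cite{CV} and the partial unipotent Torelli theorems of Cheng--Katz \cite{CK}. Both depend on the lattice $H_1(\Gamma,\Z)$.
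\item[(3)] With coefficients in a field, Betts--Dogra \cite{BD} recovered the reduction graph from the Galois action on the $\Q_l$-unipotent fundamental \emph{groupoid}, whose objects are all the algebraic points of the curve. They also showed that this fails for the fundamental \emph{group}, by an example of two graphs which differ by a scaling.
\end{enumerate}

We prove that scaling is the only loss. Our main result, Theorem \ref{main}, says that the following conditions on two stable log curves are equivalent:
\begin{itemize}
\item the five-step quotients of their unipotent de Rham fundamental groups are isomorphic, compatibly with the outer monodromy and with the inertia at the marked points, if there are any;
\item the same holds for the full groups;
\item their dual graphs, with genera, legs and thicknesses, agree up to a scaling.
\end{itemize}
Outside type $(1,1)$, the scaling factor of a singular curve is read from the isomorphism. We also find the least number of steps for each type of curve. Four steps do not determine even the number of irreducible components. The main difficulty is the absence of a lattice. For instance, the monodromy on the abelianization records only the first Betti number of the graph.

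Section 1 contains the precise statement and some facts on graphs. In Section 2 we write the monodromy as an explicit derivation of a graded Lie algebra. The recursion used there is close to the one defining the measures of \cite{BD}, and the derivation is a counterpart of the Kawazumi--Kuno logarithm of a Dehn twist \cite{KK}. The point of our formula is that its higher terms are lowest weight vectors for an $\mathfrak{sl}_2$-triple. In Section 3 we use this, in the manner of Kostant's slice and Deligne's splitting, to make an isomorphism linear. We deduce that it preserves the energy pairing on a finite-dimensional space of measures on the graph. In Section 4 we recover the graph from this pairing. Section 5 completes the proof, gives the examples showing optimality, and derives an $l$-adic consequence.

\section*{Conventions}

Throughout, $k$ is an algebraically closed field of characteristic zero and $S$ is the standard log point over $k$. The lower central series of a group or Lie algebra is $\Fil^1\supseteq\Fil^2\supseteq\cdots$. Objects attached to a second curve $X'$ or graph $\Gamma'$ carry a prime. Graphs are finite and connected, and may have loops and multiple edges. A circuit is a simple cycle, and $\Gamma\setminus C$ is obtained by removing the interiors of the edges in $C$. We write $B_n$ for the periodic Bernoulli functions. On $(0,1)$,
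\[
B_1=t-\tfrac12,\quad B_2=t^2-t+\tfrac16,\quad B_3=t(t-\tfrac12)(t-1),\quad B_4=t^2(1-t)^2-\tfrac1{30}.
\]

\section{Preliminaries}

\subsection{Statement of main result}

Let $X\to S$ be a stable log curve \cite[Definition 6.4]{CDS} with a section $\iota$. Its \emph{type} $(g,r)$ consists of its arithmetic genus and its number of marked points. By \cite[Proposition 2.3]{CDS} there is an exact sequence of pro-unipotent groups
\begin{equation}\label{hes}
1\longrightarrow\pi_1^{\dR}(X/S,\iota)\longrightarrow\pi_1^{\dR}(X,x)\longrightarrow\mathbb G_{a,k}\longrightarrow1,
\end{equation}
whose terms are the Tannaka duals of the categories of unipotent integrable log connections on $X/S$, $X/k$ and $S/k$. The \emph{outer monodromy} is the class of $\gamma\mapsto\epsilon^{-1}\gamma\epsilon$ in $\mathrm{Out}(\pi_1^{\dR}(X/S,\iota))$, where $\epsilon$ lifts $1$. Up to isomorphism it does not depend on the fiber functor. Put
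\[
G_\infty(X):=\pi_1^{\dR}(X/S,\iota),\quad G_n(X):=G_\infty(X)/\Fil^{n+1},\quad L(X):=\mathrm{Lie}\,G_\infty(X).
\]
The residue at the $i$-th marked point gives an element $R_i\in L(X)$, well defined up to conjugacy.

The \emph{dual graph} $\Gamma(X)$ has a vertex $v$ for each irreducible component, labelled by its geometric genus $g_v$, an edge for each node, and a leg for each marked point. The \emph{length} $\ell_e$ of an edge is the thickness of the node, that is, the integer $m$ in the chart of \cite[Proposition 6.2(1)]{CDS}. A \emph{homothety of ratio} $c\in\Q_{>0}$ is an isomorphism of graphs with legs which preserves genera and multiplies all lengths by $c$.

\begin{defn}
An isomorphism $\varphi:G_n(X)\to G_n(X')$ of group schemes over $k$ is admissible if it respects the outer monodromy, and if there is a bijection $i\mapsto i'$ of marked points such that $\varphi(R_i)$ is conjugate to a multiple of $R'_{i'}$.
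\end{defn}

For unmarked curves the second condition is empty. An admissible $\varphi$ with $n\geq2$ has a \emph{multiplier} $c(\varphi)\in k^\times$. If $r>0$, then $\varphi(R_i)$ is conjugate to $c(\varphi)R'_{i'}$ for all $i$. If $r=0$, mark a smooth point of $X$. The negative of its residue, taken modulo $\Fil^3$, is an element $\varpi_X\in\bigwedge^2L(X)^{\rm ab}$, and $\varphi(\varpi_X)=c(\varphi)\varpi_{X'}$. Propositions \ref{model} and \ref{linear} show that these definitions make sense.

\begin{thm}\label{main}
Let $X$, $X'$ be stable log curves over $S$ with sections, with $X$ of type $(g,r)$.
\begin{enumerate}
\item[\rm(1)] The following are equivalent.
\begin{enumerate}
\item[\rm(a)] There is an admissible isomorphism $G_5(X)\to G_5(X')$.
\item[\rm(b)] There is an admissible isomorphism $G_\infty(X)\to G_\infty(X')$.
\item[\rm(c)] There is a homothety $\Gamma(X)\to\Gamma(X')$.
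\end{enumerate}
\item[\rm(2)] Suppose that $X$ has a node and $(g,r)\neq(1,1)$. If $\varphi:G_5(X)\to G_5(X')$ is admissible, then $c(\varphi)\in\Q_{>0}$, and there is a homothety $\Gamma(X)\to\Gamma(X')$ of ratio $c(\varphi)$ which matches the legs as $\varphi$ does.
\item[\rm(3)] For every stable type $(g,r)\neq(1,1)$ with $g\geq1$, there are curves $X$, $X'$ of this type, with one and two irreducible components respectively, and an admissible isomorphism $G_4(X)\to G_4(X')$ of multiplier $1$.
\item[\rm(4)] If $g=0$, then {\rm(1)} and {\rm(2)} hold with $G_2$ in place of $G_5$. If moreover $r\geq4$, then $G_1$ does not suffice in {\rm(1)}.
\end{enumerate}
\end{thm}

This contains \cite[Theorem 6.5]{CDS}, which we do not use. The fundamental group commutes with extension of the base field \cite[proof of Proposition 6.9]{CDS}. So (a) implies (c), for the geometric dual graphs, over every field of characteristic zero.

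\subsection{Forms and measures on graphs}

From now on $\Gamma$ is the graph obtained from $\Gamma(X)$ by replacing each leg by an edge of length $1$, called a \emph{tail}, which leads to a new vertex, called an \emph{end}. Let $\Sigma$ consist of the ends and the vertices of positive genus. By stability, every vertex outside $\Sigma$ has valence at least $3$.

Let $s\in[0,\ell_e]$ be the coordinate on an oriented edge $e$, and let $\bar e$ be the opposite edge. All coefficients below lie in $k$ or in a $k$-vector space. A \emph{function} is continuous and polynomial on each edge. A \emph{form} $\xi$ is a family of polynomials $\xi_e$ with $\xi_{\bar e}(s)=-\xi_e(\ell_e-s)$. A \emph{measure} is a sum of polynomial densities on the edges and point masses at the vertices. The derivative $df$ of a function is a form. Put
\[
\pr\xi\eta:=\int_\Gamma\xi\eta\,ds,\qquad
\dv\xi:=\frac{d\xi}{ds}\,ds+\sum_v\Big(\sum_{e\text{ leaving }v}\xi_e(0)\Big)\delta_v .
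\]
Then $\dv(f\xi)=(df)\xi\,ds+f\dv\xi$ and $\int f\dv\xi=-\pr{df}\xi$. The forms of divergence zero are the cycles, which form the space $Z:=H_1(\Gamma,k)$. Its orthogonal complement consists of the forms $df$.

For a measure $m$ of total mass zero, let $I(m)$ be the unique form orthogonal to $Z$ with $\dv I(m)=m$. The \emph{energy pairing} is
\[
E(m,n):=\pr{I(m)}{I(n)} .
\]
It is positive definite on measures with rational coefficients, so it is nondegenerate on every subspace defined over $\Q$. For $\gamma\in Z$, the measure $\Theta_\gamma m:=\gamma I(m)\,ds$ has mass zero. If $I(m)=df$ and $I(n)=dh$, then
\begin{equation}\label{skew}
E(\Theta_\gamma m,n)+E(m,\Theta_\gamma n)=-\pr\gamma{d(fh)}=0 .
\end{equation}

Define a linear map $\mu$ from $\Sym^2Z\oplus k^\Sigma$ to measures by $\mu(\gamma_1\gamma_2):=\gamma_1\gamma_2\,ds$ and $\mu(v):=\delta_v$. Let $Q$ be the subspace on which $\mu$ has mass zero. It depends only on $(Z,\pr{\ }{\ })$ and the set $\Sigma$. Put
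\[
D:=Q\oplus(Z\otimes Q),\qquad \nu(q):=\mu(q),\quad \nu(\gamma\otimes q):=\Theta_\gamma\mu(q).
\]
The invariant which we shall extract from the monodromy is the pairing $E(\nu x,\nu y)$ on $D$.

\subsection{Classes and atoms}

The coefficient of an oriented edge is a linear form on $Z$, which is zero exactly for the bridges. Call two other edges equivalent if their linear forms are proportional. The forms then agree up to sign, since they take the values $0,\pm1$ on circuits. The equivalence classes, which are the C1-sets of \cite{CV}, will be called \emph{classes}. We orient the edges of a class $C$ so that they give the same form $e_C\in Z^*$. Let $\ell_C$ be the total length of $C$, and put $\delta_C:=ds|_C/\ell_C$. Then
\[
\mu(\gamma_1\gamma_2)=\sum_C\ell_C\,e_C(\gamma_1)e_C(\gamma_2)\,\delta_C,\qquad \pr{\ }{\ }=\sum_C\ell_Ce_C^2 .
\]
An \emph{atom} is a class or a vertex in $\Sigma$. Let $\cA$ be the set of atoms, and let $M$ be the space of measures $m=\sum_{\alpha\in\cA}m_\alpha\delta_\alpha$ with $\sum m_\alpha=0$. Parts (1)--(3) of the next lemma are standard; compare \cite{CV}.

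\begin{lem}\label{classes}
Let $C$ be a class.
\begin{enumerate}
\item[\rm(1)] Contracting each component of $\Gamma\setminus C$ turns $\Gamma$ into an oriented circle. So each component has two terminals, at which $C$ enters and leaves it. We call the component thick if they are distinct.
\item[\rm(2)] Each class $T\neq C$ lies on a circuit avoiding $C$. Hence every atom other than $C$ lies in a single component of $\Gamma\setminus C$.
\item[\rm(3)] The squares $e_T^2$ are linearly independent, and $\mu(Q)=M$.
\item[\rm(4)] Every component of $\Gamma\setminus C$ contains an atom. So does every component of the complement of one or two bridges.
\item[\rm(5)] A component $K$ of $\Gamma\setminus C$ is thick if and only if $e_C$ lies in the span of the $e_T$ with $T\subset K$. Every circuit contains a class with at most one thick component.
\end{enumerate}
\end{lem}

\begin{proof}
(1) After one edge of $C$ is removed, the others are bridges. So the contracted graph has $|C|$ vertices and $|C|$ edges. A circuit through $C$ runs once along each of these edges in its direction.

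(2) The kernel of $e_C$ is spanned by the circuits avoiding $C$, and $e_T$ does not vanish on it.

(3) By (2), no edge outside $C$ lies on all circuits through $C$. By Menger's theorem, the terminals of each component are therefore joined inside it by two edge-disjoint paths. These give cycles with $\mu(\gamma_1\gamma_2)=\ell_C\delta_C$, and both claims follow.

(4) A component without atoms is a tree, say with $n$ vertices, attached to the rest by at most two half-edges. Its valences in $\Gamma$ add up to at most $2n$, although each is at least $3$.

(5) If $K$ is not thick, some cycle through $C$ has no edge in $K$. If $K$ is thick, a cycle vanishing on $K$ vanishes on $C$, as one sees at a terminal. This proves the first claim. For the second, consider the pairs $(T,K)$ with $T$ a class on the circuit and $K$ a thick component of $\Gamma\setminus T$. We may assume that there is such a pair, and we take $K$ minimal. The circuit contains a class $T_1\subset K$. Each component of $\Gamma\setminus T_1$ not containing $T$ is properly contained in $K$, so it is not thick.
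\end{proof}

A class $T$ \emph{separates} two atoms different from $T$ if they lie in different components of $\Gamma\setminus T$. Two distinct atoms are \emph{adjacent} if no class separates them.

\begin{lem}\label{chains}
{\rm(1)} If a class $T$ and an atom $\alpha$ are separated by a class $C$, then $T$ does not separate $\alpha$ from $C$.

{\rm(2)} Two atoms $\alpha\neq\beta$ are joined by a chain of successively adjacent atoms whose inner terms separate $\alpha$ from $\beta$. If $\alpha$ is a class, all terms after the first lie in the component of $\Gamma\setminus\alpha$ containing $\beta$.
\end{lem}

\begin{proof}
(1) The component of $\Gamma\setminus C$ containing $\alpha$ avoids $T$ and meets $C$.

(2) Suppose that $T$ separates $\alpha$ from $\beta$, and that $T_1$ separates $\alpha$ from $T$. By (1), $T_1$ lies in the component of $\Gamma\setminus T$ containing $\alpha$. By (1) again, it does not separate $\beta$ from $T$. So it separates $\alpha$ from $\beta$. The first claim now follows by induction on the number of separating classes. The second follows from (1).
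\end{proof}

\section{Calculation of monodromy}

Here we attach to $\Gamma$ a graded Lie algebra with a derivation, and identify them with $L(X)$ and the logarithm of the monodromy.

\subsection{The graded model}

Choose an orthonormal basis $\{\gamma_j\}$ of $Z$. For a vertex $v$ of positive genus, let $H_v$ be a symplectic space with symplectic basis $\alpha_{v,i},\beta_{v,i}$ $(1\leq i\leq g_v)$, and put $y_v:=\sum_i[\alpha_{v,i},\beta_{v,i}]$. For an end $v$, let $y_v$ be a symbol. Let $L$ be the Lie algebra generated by symbols $a_j$, $b_j$, by $H:=\bigoplus H_v$ and by the $y_v$ for the ends $v$, with the single relation
\begin{equation}\label{rel}
\varrho:=\sum_j[a_j,b_j]+\sum_{v\in\Sigma}y_v=0 .
\end{equation}
It has two gradings, by \emph{degree} and by \emph{weight}:
\[
\begin{array}{c|cccc}
&a_j&H&b_j&y_v\\ \hline
\text{degree}&1&1&1&2\\
\text{weight}&0&1&2&2
\end{array}
\]
Let $L_n$ be the part of degree $n$ and $\wh L:=\prod L_n$. Write $\varrho=\omega+\sum_{v\text{ end}}y_v$ with $\omega\in\bigwedge^2L_1$. If $r>0$, then $L$ is free of rank $2g+r-1$.

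Consider the $L$-valued cycles $a:=\sum\gamma_ja_j$ and $b:=\sum\gamma_jb_j$. Define $L_n$-valued forms $p_n$ by
\begin{equation}\label{rec}
p_2:=-I\Big([a,b]\,ds+\sum_{v\in\Sigma}y_v\delta_v\Big),\qquad p_{n+1}:=-I([a,p_n]\,ds)\quad(n\geq2).
\end{equation}
The measures have mass zero, by \eqref{rel} and because $p_n\perp Z$. The form $p:=b+\sum_{n\geq2}p_n$ satisfies
\begin{equation}\label{gauss}
\dv p+[a,p]\,ds+\sum_{v\in\Sigma}y_v\delta_v=0 .
\end{equation}
Let $\psi_n$ be the function with $d\psi_n=(n-1)p_n$ which vanishes at a fixed vertex of $\Gamma(X)$, and put $\psi:=\sum_{n\geq2}\psi_n$. Set
\begin{equation}\label{defN}
\begin{gathered}
N(a_j):=b_j+\pr{\gamma_j}{[\psi,a]},\qquad N(b_j):=\pr{\gamma_j}{[\psi,p]},\\
N(h):=[\psi(v),h]\quad\text{for $h\in H_v$, and for $h=y_v$ if $v$ is an end.}
\end{gathered}
\end{equation}

\begin{lem}\label{deriv}
These formulas define a derivation $N$ of $\wh L$ of weight $2$, and
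\begin{equation}\label{Nap}
N(a)=p-d\psi+[\psi,a],\qquad N(p)=[\psi,p].
\end{equation}
Write $N=N_0+N_2+N_3+\cdots$ according to degree. Let $F$ be the derivation which sends $b_j$ to $a_j$ and kills the other generators. Then $[F,N_n]=0$ for $n>0$.
\end{lem}

\begin{proof}
At first, regard $N$ as a derivation from the free Lie algebra to $\wh L$. The form $p-d\psi+[\psi,a]$ is $b$ in degree $1$ and zero in degree $2$. In degree $n+1\geq3$ it is $[\psi_n,a]-(n-1)p_{n+1}$, whose divergence vanishes by \eqref{rec}. So it equals its orthogonal projection to the cycles, which is $N(a)$. From this, \eqref{gauss} and the Jacobi identity we obtain
\begin{equation}\label{aux}
\dv[\psi,p]+\big([N(a),p]+[a,[\psi,p]]\big)ds+\sum_{v\in\Sigma}[\psi(v),y_v]\delta_v=0 .
\end{equation}
Since $N(a)$ and $a$ are cycles, the total mass of the left side is $N(\varrho)$. Hence $N$ is defined on $\wh L$.

Apply $N$ to \eqref{gauss} and subtract \eqref{aux}. We find that $\xi:=N(p)-[\psi,p]$ satisfies $\dv\xi+[a,\xi]\,ds=0$. Also $\xi\perp Z$, by the definition of $N(b_j)$. A term of $\xi$ of lowest degree would thus be a cycle orthogonal to $Z$, so $\xi=0$.

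Finally, $F[a,b]=[a,a]=0$. So $F$ kills all $p_n$ and $\psi$, and $F(p)=a$. The equality $[F,N-N_0]=0$ is now read off from \eqref{defN} on each generator.
\end{proof}

The pair $(\wh L,N)$ does not depend on the orthonormal basis. Adding a constant to $\psi$ changes $N$ by an inner derivation. On a tail oriented towards its end $v$ we have $a=0$ and $p=y_v$. So the lengths of the tails do not affect $N$.

\subsection{Comparison with the de Rham fundamental group}

We use three facts from \cite{CDS}, valid for stable log curves and for smooth marked curves. If $r>0$, then $L(X)$ is free pro-nilpotent of rank $2g+r-1$ (Lemma 6.10 and Proposition 6.18 there). Erasing a marked point divides $L(X)$ by the ideal generated by its residue. For a smooth curve with one marked point, there are free generators $\alpha_j,\beta_j$ for which the residue is $-\sum[\alpha_j,\beta_j]$. The last two facts are established in the proof of Proposition 6.19 there.

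\begin{lem}\label{pres}
Let $\fl$ be the Lie algebra of the unipotent de Rham fundamental group of a smooth proper curve with $d\geq1$ marked points. The paths to these points can be chosen so that $\fl$ is presented by generators $\alpha_j,\beta_j,R_1,\dots,R_d$, where the $R_i$ are the residues, and the relation $\sum[\alpha_j,\beta_j]+\sum R_i=0$.
\end{lem}

\begin{proof}
Let $\mathfrak n$ be the ideal generated by $R_1,\dots,R_{d-1}$. Lift the generators $\alpha_j,\beta_j$ of $\fl/\mathfrak n$ mentioned above. Together with $R_1,\dots,R_{d-1}$ they generate $\fl$, hence generate it freely. Give $\alpha_j,\beta_j$ degree $1$ and these $R_i$ degree $2$. The element $z:=\sum[\alpha_j,\beta_j]+\sum_{i\leq d}R_i$ lies in $\mathfrak n$, and it lies in $[\fl,\fl]$ by the residue theorem. So its terms have degree at least $3$.

If its lowest term has degree $n\geq3$, write that term as
\[
\sum[u_j,\beta_j]+\sum[\alpha_j,v_j]+\sum_{i<d}[w_i,R_i],
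\]
with $u_j,v_j$ of degree $n-1$ and $w_i$ of degree $n-2$. Replace $\alpha_j$, $\beta_j$, $R_i$ $(i<d)$ by $\alpha_j-u_j$, $\beta_j-v_j$, $\exp(-\ad w_i)R_i$; the last replacement is a change of path. The new $z$ has terms of degree greater than $n$ only, and the process converges.
\end{proof}

\begin{prop}\label{model}
There is an isomorphism $L(X)\cong\wh L$ under which the outer monodromy is the class of $\exp N$, and each $R_i$ is conjugate to $y_v$ for the corresponding end $v$. If $r=0$, then $\varpi_X$ is independent of the chosen point, and we may arrange that it corresponds to $\omega$.
\end{prop}

\begin{proof}
Suppose first that $r>0$. Let $Y_v$ be the normalization of the component $v$, marked at the points above nodes and marked points. These points correspond to the oriented edges $e$ leaving $v$. Let $\dlog t$ be the standard basis of $\Omega^1_{S/k}$. The pullback of $\Omega^1_{X/k}$ to $Y_v$ is the direct sum of the log differentials of $Y_v$ and $\mathcal O\dlog t$. At a node $e$ with branch coordinates $x,y$ we have $\dlog x+\dlog y=\ell_e\dlog t$.

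Hence an integrable log connection on $X/k$ consists of the following data: log connections on the $Y_v$, with residues $R_e$; horizontal endomorphisms $A_v$, the coefficients of $\dlog t$; and, for each edge $e$ from $v$ to $w$ which is not a tail, an isomorphism $g_e=g_{\bar e}^{-1}$ between the fibers at the two branches, such that
\begin{equation}\label{glue}
g_e^{-1}R_{\bar e}\,g_e=-R_e,\qquad g_e^{-1}A_w\,g_e=A_v+\ell_eR_e .
\end{equation}
Omitting the $A_v$ gives the connections on $X/S$.

Let $W$ be a continuous finite-dimensional nilpotent representation of $\wh L\rtimes kN$. By Lemma \ref{pres} and the vertex terms of \eqref{gauss}, the Lie algebra of $Y_v$ maps to $\wh L$ by
\[
\alpha_j\mapsto\alpha_{v,j},\qquad\beta_j\mapsto\beta_{v,j},\qquad R_e\mapsto p_e(0).
\]
This gives a connection on $Y_v$ whose fibers at the marked points are identified with $W$. Put $A_v:=\psi(v)-N$ and $g_e:=\exp(-\ell_ea_e)$. By \eqref{defN} and \eqref{Nap}, $A_v$ is horizontal. On $e$, equation \eqref{gauss} gives $p_e(s)=\exp(-s\ad a_e)p_e(0)$, which is the first condition in \eqref{glue}. The second follows from
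\[
\frac d{ds}\Big(\exp(s\ad a_e)(\psi-N)\Big)=\exp(s\ad a_e)\big([a,\psi]+N(a)+d\psi\big)_e=p_e(0).
\]

We obtain exact tensor functors from the representations of $\wh L\rtimes kN$ and of $\wh L$ to the unipotent connections on $X/k$ and on $X/S$. A representation of $kN$ goes to the pullback of the connection $(W,-N)$ on $S/k$. So the Lie algebra sequence of \eqref{hes} maps to $0\to\wh L\to\wh L\rtimes kN\to kN\to0$, with $1\mapsto-N$. This gives the claims on the monodromy and the residues.

To see that $L(X)\to\wh L$ is surjective, let $\chi:\wh L\to k$ be a character whose extension of $\mathcal O_X$ by $\mathcal O_X$ splits as a connection. Restricting to the $Y_v$, we see that $\chi$ kills $H$ and all $p_e(0)$. Hence it kills the $y_v$, and then the $b_j$. The gluing cochain $e\mapsto\ell_e\chi(a_e)$ must now be a coboundary, and pairing it with $\gamma_j$ gives $\chi(a_j)=0$. Thus the map is surjective. It is bijective, as both sides are free of the same rank.

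If $r=0$, mark a smooth point, apply the above, and divide by its residue. Modulo the new generator, the recursion \eqref{rec} becomes the one for $\Gamma$, and that generator equals $-\omega$. Marking two points at once shows that they give the same $\varpi_X$.
\end{proof}

\section{From monodromy to energy}

In this section $\varphi:G_n(X)\to G_n(X')$ is admissible, where $n=5$, or $n=2$ and $g=0$. The curves have the same type, as one sees from the abelianizations. By Proposition \ref{model} we regard $\varphi$ as an isomorphism from $\fL:=L/\Fil^{n+1}$ to $\fL':=L'/\Fil^{n+1}$. Taking logarithms in the unipotent group with Lie algebra $kN'+\ad\fL'$, we see that $\varphi N\varphi^{-1}-N'$ is inner.

\subsection{Calculations in the Lie algebra}

\begin{lem}\label{free}
Let $j\geq2$.
\begin{enumerate}
\item[\rm(1)] If $w\in L_j$ commutes with a nonzero element of some $H_v$, then $w=0$. If it commutes with $y_v$ for an end $v$, then $w\in ky_v$.
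\item[\rm(2)] If $w_i\in L_j$ have weight $2$ and $\sum_i[a_i,w_i]=0$, then all $w_i$ vanish.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Commuting elements of a free Lie algebra are proportional. If $v$ is an end, then $L$ is free and $y_v\neq0$, so we are done. In the other case we may assume that the element is $\beta_{v,1}$. The relation \eqref{rel} expresses $[\alpha_{v,1},\beta_{v,1}]$ through the remaining generators $u$. Hence $L$ is the semidirect product of $k\alpha_{v,1}$ and the free Lie algebra on $\beta_{v,1}$ and the $(\ad\alpha_{v,1})^m u$, $m\geq0$. This free Lie algebra contains $w$, and the claim follows.

(2) Lift the $w_i$ homogeneously to the free Lie algebra. The part of weight $2$ of the ideal of $\varrho$ is spanned by the elements $\ad a_{i_1}\cdots\ad a_{i_m}(\varrho)$. Here $m=j-1\geq1$, so we can change the lifts to make $\sum[a_i,w_i]=0$ hold in the free associative algebra. Every monomial of every $w_i$ contains a letter which is not an $a_l$. If there are such monomials, choose one, say $u$ in $w_i$, with the longest initial string of letters $a_l$. Then nothing cancels $a_iu$, a contradiction.
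\end{proof}

By \eqref{rel}, the tensor $\sum_{i,j}\gamma_i\gamma_j\otimes[a_i,b_j]+\sum_vv\otimes y_v$ lies in $Q\otimes L_2$. Write it as $\sum_hq_h\otimes z_h$ for a basis $\{q_h\}$ of $Q$. The $z_h$ are linearly independent, since \eqref{rel} is the only relation among the $y_v$ and the $[a_i,b_j]+[a_j,b_i]$, $i\leq j$. Write $\Theta_i:=\Theta_{\gamma_i}$. For $q\in Q$, the recursion \eqref{rec} gives
\begin{equation}\label{moments}
\int\psi_j\,\mu(q)=(-1)^j(j-1)\sum_{i_1,\dots,i_{j-2},h}
E\big(\Theta_{i_1}\cdots\Theta_{i_{j-2}}\mu(q_h),\mu(q)\big)\,\ad a_{i_1}\cdots\ad a_{i_{j-2}}(z_h).
\end{equation}
The Lie elements on the right are linearly independent by Lemma \ref{free}(2).

Let $\fsp(H)$ act on $L$ by derivations which kill the generators outside $H$.

\begin{lem}\label{vertices}
The subalgebra $\mathfrak s:=\{\partial\in\fsp(H):[\partial,N_2]\text{ is inner}\}$ equals $\bigoplus_v\fsp(H_v)$.
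\end{lem}

\begin{proof}
Each $\fsp(H_v)$ kills $p$ and $\psi$, so it commutes with $N$. Under $\bigoplus\fsp(H_v)$, the space $\fsp(H)=\Sym^2H$ is the sum of the pairwise non-isomorphic simple modules $\fsp(H_v)$ and $H_v\otimes H_w$. So it suffices to show that $\partial=h_1h_2$ is not in $\mathfrak s$, where $0\neq h_1\in H_v$, $0\neq h_2\in H_w$ and $v\neq w$. If $[\partial,N_2]=\ad z$ with $z\in L_2$, then
\[
[\partial\psi_2(v)-z,h]+[\psi_2(v)-\psi_2(w),\partial h]=0\qquad(h\in H_v).
\]
Take first $h=h_1$, for which $\partial h=0$, and then an $h$ with $\partial h=h_2$. Lemma \ref{free}(1) gives $\psi_2(v)=\psi_2(w)$. By \eqref{moments} with $q=v-w$, the measure $\delta_v-\delta_w$ then has energy zero, which is absurd.
\end{proof}

\subsection{Linearization of an isomorphism}

\begin{prop}\label{linear}
The multiplier $c=c(\varphi)$ is well defined. There is an isomorphism $\varphi_0:L\to L'$ preserving both gradings, such that $\varphi_0(\omega)=c\omega'$, $\varphi_0(y_v)=cy'_{v'}$ for the ends, $\varphi_0N_0=N'_0\varphi_0$, and $\varphi_0N_j\varphi_0^{-1}-N'_j$ is an inner derivation of $L'$ for $j=2,3,4$.
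\end{prop}

\begin{proof}
The filtration of $\fL$ by degree is generated under brackets by $\fL$ in degree $1$ and $[\fL,\fL]+\sum_{v\text{ end}}ky_v$ in degree $2$. So $\varphi$ preserves it. Write $\varphi=\exp(z)\varphi_1$, where $\varphi_1$ preserves degrees and $z=z_1+z_2+\cdots$ is a derivation of $\fL'$ with $z_j$ of degree $j$. We have $\fL_2=(\bigwedge^2L_1\oplus k^r)/k\varrho$, and $\varphi_1$ respects the lines $ky_v$ of the ends. So $\varphi_1$ sends $\varrho$ to $c\varrho'$ for some $c\in k^\times$. This $c$ is the multiplier, and $\varphi_1$ lifts to $L\to L'$.

Inner derivations raise degrees, so $\varphi_1N_0=N_0'\varphi_1$. Hence $\varphi_1$ respects the image and the kernel of $N_0$ on $L_1$, and it does not lower weights. Let $\varphi_0$ be its part of weight zero. It satisfies the first three equalities, and $\varphi_0F=F'\varphi_0$. Moreover $\wt N:=\varphi_1N\varphi_1^{-1}$ has degree zero part $N'_0$, and differs from $\varphi_0N\varphi_0^{-1}$ by terms of weight at least $3$.

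We work in the finite-dimensional bigraded Lie algebra $\mathrm{Der}(\fL')/\ad\fL'$, where $\exp(\ad z)\wt N=N'$. The derivations $N'_0$, $[N'_0,F']$, $F'$ satisfy the $\mathfrak{sl}_2$ relations, and $[N'_0,F']$ acts as weight minus degree. Therefore $\ad N'_0$ is injective on elements of positive degree and weight at most $0$, and its image meets the kernel of $\ad F'$ in zero.

We claim that, in this quotient, $z_j$ has only positive weights and $\varphi_0N_j\varphi_0^{-1}=N'_j$ for all $j\geq1$. Assume this below $j$. In the part of degree $j$ of $\exp(\ad z)\wt N=N'$, the terms involving some $z_i$ with $i<j$ have weight at least $3$. If $z_j^-$ is the part of $z_j$ of weight at most $0$, we get
\[
[N'_0,z_j^-]=\varphi_0N_j\varphi_0^{-1}-N'_j .
\]
The right side commutes with $F'$ by Lemma \ref{deriv}. So both sides vanish and $z_j^-=0$, as claimed.

Thus for some $u\in L'_j$ the derivation $\partial:=\varphi_0N_j\varphi_0^{-1}-N'_j-\ad u$ maps $L'$ into $\Fil^{n+1}$. Let $n=5$ and $j\leq4$. Then $\partial$ kills $L'_1$ for reasons of degree, and $L'_1$ generates $L'$ if $r\leq1$. If $r\geq2$, the element $y'_v$ of an end belongs to a set of homogeneous free generators of $L'$. Moreover $\partial(y'_v)=[w,y'_v]$ with $w$ of degree at most $4$. This is a sum of brackets of at most five free generators, so it vanishes. Hence $\partial=0$. If $g=0$ and $n=2$, then $N=N_2$, and the same argument applies because $w\in L'_2$ is linear in the free generators.
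\end{proof}

\subsection{The energy pairing}

An isometry $Z\cong Z'$ and a bijection $\Sigma\cong\Sigma'$ identify $Q$ with $Q'$ and $D$ with $D'$. For $x\in D$, let $x_v$ be the coefficient of $v\in\Sigma$ in the $Q$-component of $x$. It is the point mass of $\nu(x)$ at $v$.

\begin{prop}\label{energy}
Let $\lambda^2=c=c(\varphi)$. There are an isometry $Z\cong Z'$, a bijection $\Sigma\cong\Sigma'$ which preserves genera and matches the ends as $\varphi$ does, and scalars $s_v\in k$, such that
\begin{equation}\label{gram}
E'(\wt\nu x,\wt\nu y)=c\,E(\nu x,\nu y)+\sum_{v\ \rm end}s_vx_vy_v\qquad(x,y\in D).
\end{equation}
Here $\wt\nu:=\nu'$ on $Q$ and $\wt\nu:=\lambda^{-1}\nu'$ on $Z\otimes Q$, and $x_v$, $y_v$ are the coefficients just defined.
\end{prop}

\begin{proof}
By Lemma \ref{vertices}, $\varphi_0$ maps each $H_v$ onto some $H'_{v'}$. This defines the bijection. As $\varphi_0$ commutes with $N_0$, it acts on the $a_j$ and on the $b_j$ by the same matrix. As $\varphi_0(\omega)=c\omega'$, this matrix is $\lambda$ times an orthogonal one, and $\lambda^{-1}\varphi_0$ is symplectic on each $H_v$. After changing the bases of $Z'$ and of the $H'_{v'}$, we may therefore identify $L$ with $L'$ so that $\varphi_0$ is $\lambda^d$ in degree $d$. The isometry is $\gamma_j\mapsto\gamma'_j$.

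Fix $j\in\{2,3,4\}$. Then $N'_j-\lambda^jN_j=\ad u$ with $u\in L_j$ of weight $2$. For $q\in\Sym^2Z\oplus k^\Sigma$ put
\[
\Delta(q):=\int\psi'_j\,\mu'(q)-\lambda^j\int\psi_j\,\mu(q)-u\int\mu(q).
\]
Evaluating $N'_j-\lambda^jN_j-\ad u$ on $a_i$ gives $\sum_l[\Delta(\gamma_i\gamma_l),a_l]=0$. Evaluating it on the generators at $v\in\Sigma$ shows that they commute with $\Delta(v)$. By Lemma \ref{free}, $\Delta$ vanishes on $\Sym^2Z$ and on all $v$, except that for $j=2$ and an end $v$ it is a multiple, say $s_v$ times, of the generator at $v$.

Now restrict to $q\in Q$ and compare coefficients in \eqref{moments}. The cases $j=2,3,4$ give \eqref{gram} on $Q\times Q$, on $(Z\otimes Q)\times Q$ and, with the help of \eqref{skew}, on $(Z\otimes Q)\times(Z\otimes Q)$.
\end{proof}

\section{Reconstruction of the graph}

This section concerns graphs only. Its purpose is to prove the following.

\begin{thm}\label{graph}
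Let $\Gamma$, $\Gamma'$ come from stable log curves of the same type $(g,r)\neq(1,1)$, and suppose that $\Gamma$ has an edge which is not a tail. Suppose that \eqref{gram} holds for an isometry $Z\cong Z'$, a bijection $\Sigma\cong\Sigma'$ respecting the ends, and $c=\lambda^2\in k^\times$. Then $c\in\Q_{>0}$, and the bijection extends to an isomorphism $\Gamma\to\Gamma'$ which multiplies by $c$ the length of every edge other than the tails.
\end{thm}

\subsection{Recovering the classes}

For a class $C$, parametrize the circle of Lemma \ref{classes}(1) by $t\in\mathbb R/\Z$, with $dt=ds/\ell_C$ and with the origin at a vertex. For an atom $\alpha\neq C$, let $t_\alpha$ be the image of its component. For $m\in M$, the restriction of $I(m)$ to $C$ has slope $m_C$ in $t$. Across a component it jumps by the mass of $m$ in that component. Hence
\begin{equation}\label{current}
I(m)|_C=i_C(m)-\sum_{\alpha\neq C}m_\alpha B_1(t-t_\alpha),
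\end{equation}
where $i_C\in M^*$ is the mean value. Put $\sigma_C(m):=(I(m)|_C-i_C(m))\,\delta_C$. Define $\theta_C:Z\otimes Q\to M$ by $\theta_C(\gamma\otimes q):=\ell_Ce_C(\gamma)\mu(q)$. Then
\begin{equation}\label{nux}
\nu(x)=\sum_C\big(i_C(\theta_Cx)\,\delta_C+\sigma_C(\theta_Cx)\big)\qquad(x\in Z\otimes Q).
\end{equation}

We regard $M^*\subset Q^*$ as the space of functions on $\cA$ modulo constants. Let $U_C\subset M^*$ consist of the functions which are constant on the atoms of each component of $\Gamma\setminus C$, with an arbitrary value at $C$. By \eqref{current}, the kernel of $\sigma_C$ is $U_C^\perp$. Put
\[
\cU:=\sum_Ce_C\otimes U_C\subset Z^*\otimes Q^* .
\]
By \eqref{nux},
\begin{equation}\label{Uperp}
\cU^\perp=\{x\in Z\otimes Q:\nu(x)\in\nu(Q)\}.
\end{equation}
The next lemma replaces the missing lattice: it singles out the lines $ke_C$.

\begin{lem}\label{rankone}
{\rm(1)} If $u_T\in U_T$, $w\in M^*$ and $\sum_Te_T\otimes u_T=e_C\otimes w$, then $u_T=0$ for $T\neq C$. In particular, the sum defining $\cU$ is direct.

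{\rm(2)} Let $0\neq\zeta\in Z^*$. Suppose that $\zeta^2=\sum_Cw(C)\ell_Ce_C^2$ for a function $w$ on $\cA$ with $\zeta\otimes w\in\cU$. Then $\zeta$ is proportional to some $e_C$.
\end{lem}

\begin{proof}
In both cases we have an equation $\sum_Te_T\otimes u_T=\zeta\otimes w$, with $\zeta=e_C$ in (1). Put $\xi(\alpha,\beta):=(u_\alpha(\alpha)-u_\alpha(\beta))e_\alpha$ if $\alpha$ is a class, and $\xi(\alpha,\beta):=0$ if $\alpha$ is a vertex. Evaluating on $\delta_\alpha-\delta_\beta$, we get
\begin{equation}\label{adj}
\xi(\alpha,\beta)-\xi(\beta,\alpha)=(w(\alpha)-w(\beta))\,\zeta\qquad\text{for adjacent }\alpha,\beta .
\end{equation}

(1) Let $T\neq C$. By Lemmas \ref{classes}(4) and \ref{chains}(2), each component of $\Gamma\setminus T$ contains an atom $\beta$ adjacent to $T$. So it suffices to show that $\xi(T,\beta)=0$ for such $\beta$. If $\beta$ is $C$ or a vertex, then \eqref{adj} gives $\xi(T,\beta)\in ke_T\cap ke_C=0$. Let $\beta$ be another class. If $C$ is adjacent to both $T$ and $\beta$, then $\xi(T,\beta)=\xi(T,C)=0$. Otherwise a class $T_1$ separates $C$ from one of them. Since $T$ and $\beta$ are adjacent, neither lies in the component of $\Gamma\setminus T_1$ containing $C$. A circuit through $C$ avoiding $T_1$ thus avoids both. So $e_T,e_\beta,e_C$ are independent, and \eqref{adj} gives the claim.

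(2) Suppose that $\zeta$ is proportional to no $e_C$. Then $\dim Z\geq2$, so $\zeta^2$ is not a multiple of $\pr{\ }{\ }$, and $w$ is not constant. Choose adjacent $\alpha,\beta$ with $w(\alpha)\neq w(\beta)$. By \eqref{adj}, both are classes, $\xi(\alpha,\beta)\neq0$, and $\zeta$ lies in the plane $\Pi:=ke_\alpha+ke_\beta$.

Let $J$ consist of $\alpha$, $\beta$ and the atoms adjacent to both. Its members are pairwise adjacent, because a class separating two of them would separate one of them from $\alpha$ or from $\beta$. So for $T\in J$, the vector $\xi_T:=\xi(T,T_1)$ does not depend on $T_1\in J\setminus\{T\}$. By \eqref{adj},
\begin{equation}\label{line}
\xi_T=z+w(T)\zeta\qquad(T\in J)
\end{equation}
for some $z\in\Pi$. Taking $T=\alpha$ shows that $z\notin k\zeta$. Hence every $\xi_T$ is nonzero, and every $T\in J$ is a class with $e_T\in\Pi$.

For $T\in J$, let $\cA_T$ consist of $T$ and the atoms which $T$ separates from $J\setminus\{T\}$. These sets are disjoint by Lemma \ref{chains}(1). They also cover $\cA$. Indeed, let $\varepsilon\notin\cA_\alpha$, and let $T$ be the second term of a chain from $\alpha$ to $\varepsilon$ as in Lemma \ref{chains}(2). Then $T$ and $\beta$ are adjacent to $\alpha$ and lie in the same component of $\Gamma\setminus\alpha$. So they are equal or adjacent. Hence $T\in J$ and $\varepsilon\in\cA_T$.

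Next, $w$ is constant on $\cA_T$. To see this, take a circuit $\gamma$ through another member of $J$ which avoids $T$. It avoids all classes in $\cA_T$, and $\zeta(\gamma)\neq0$. Evaluate \eqref{adj} on $\gamma$ along the chains issuing from $T$ inside $\cA_T$.

Let $Z_0\subset Z$ be the common kernel of $\Pi$, and let $P$ be its orthogonal complement. The plane $P$ is defined over $\Q$, so $\pr{\ }{\ }$ is nondegenerate on it, and $\Pi=P^*$. Put $\Omega_T:=\sum_{C\in\cA_T}\ell_Ce_C^2$, the sum being over classes. If $e_T(\gamma)=0$, the part of the cycle $\gamma$ supported on $\cA_T$ is a cycle in $Z_0$, so $\Omega_T(\gamma,P)=0$. Hence $\Omega_T$ is a multiple of $e_T^2$ on $P$. By \eqref{line},
\[
\sum_{T\in J}\xi_T\otimes\Omega_T=z\otimes\pr{\ }{\ }+\zeta\otimes\zeta^2 .
\]
On $P$ the left side is a symmetric tensor, and therefore so is $z\otimes\pr{\ }{\ }$. This means that $z(\gamma_1)\gamma_2=z(\gamma_2)\gamma_1$ for all $\gamma_1,\gamma_2\in P$. So $z=0$, a contradiction.
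\end{proof}

From now on we assume the hypotheses of Theorem \ref{graph}.

\begin{prop}\label{match}
The classes of $\Gamma$ and $\Gamma'$ can be identified, and hence $M$ with $M'$, so that each class $C$ induces the same partition of the other atoms in both graphs. There are $\kappa_C\in k^\times$ such that, for all $m,n\in M$,
\begin{gather}
\lambda e'_C=\kappa_Ce_C,\qquad\kappa_C^2\ell'_C=c\,\ell_C,\qquad i'_C=\kappa_Ci_C,\label{m1}\\
E'(\sigma'_Cm,\sigma'_Cn)=c\kappa_C^2E(\sigma_Cm,\sigma_Cn),\qquad E'(\sigma'_Cm,n)=c\kappa_CE(\sigma_Cm,n),\label{m2}\\
E'(m,n)=cE(m,n)+\sum_{v\ \rm end}s_vm_vn_v.\label{m3}
\end{gather}
\end{prop}

\begin{proof}
If $\nu(x)=0$, then all $x_v$ vanish, and $\wt\nu(x)$ is orthogonal to $\wt\nu(D)=\nu'(D)$ by \eqref{gram}. This space is defined over $\Q$, so $\wt\nu(x)=0$. The converse is similar. Thus $\ker\nu=\ker\wt\nu$, and $\cU=\cU'$ by \eqref{Uperp}.

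Let $\zeta$ be the linear form of a class of $\Gamma'$. The indicator function of that class is, as an element of $Q^*$, a multiple of the restriction of the functional $(\zeta^2,0)$ on $\Sym^2Z\oplus k^\Sigma$. So $\zeta\otimes(\zeta^2,0)|_Q\in\cU'=\cU$, and in particular $(\zeta^2,0)|_Q$ is given by a function $w$ on $\cA$. After adding a constant to $w$ we have $\zeta^2=\sum w(C)\ell_Ce_C^2$. By Lemma \ref{rankone}(2), $\zeta$ is proportional to some $e_C$. By symmetry we get a bijection of classes, and we define $\kappa_C$ by the first equality in \eqref{m1}.

Since $\sum\ell_Ce_C^2=\sum\ell'_Ce_C'^2$, Lemma \ref{classes}(3) gives $\ell_Ce_C^2=\ell'_Ce_C'^2$. This is the second equality in \eqref{m1}. It also shows that $\mu(q)$ and $\mu'(q)$ have the same coefficients, whence \eqref{m3}. Lemma \ref{rankone}(1) now gives $U_C=U'_C$, so the partitions agree. Formula \eqref{nux} for $\Gamma'$ becomes
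\[
\wt\nu(x)=\sum_C\kappa_C^{-1}\big(i'_C(\theta_Cx)\,\delta'_C+\sigma'_C(\theta_Cx)\big)\qquad(x\in Z\otimes Q).
\]

Put $u_C:=i_C-\kappa_C^{-1}i'_C$. If $x\in\cU^\perp$, then $\nu(x)=\nu(q)$ for some $q\in Q$, and so $\wt\nu(x)=\wt\nu(q)$. Comparing coefficients gives $u_C(\theta_Cx)=0$. Thus $e_C\otimes u_C\in\cU$, and $u_C\in U_C$ by Lemma \ref{rankone}(1). On the other hand $\sum\ell_Ce_C\otimes u_C=0$, because $\nu(x)$ and $\wt\nu(x)$ always have mass zero. As the sum defining $\cU$ is direct, all $u_C$ vanish. This completes \eqref{m1}.

By directness again, for given $C$ and $m$ there is $x\in Z\otimes Q$ with $\theta_Cx-m\in U_C^\perp$ and $\theta_Tx\in U_T^\perp$ for $T\neq C$. After subtracting an element of $Q$ from $x$, we have $\nu(x)=\sigma_C(m)$ and $\wt\nu(x)=\kappa_C^{-1}\sigma'_C(m)$, and all $x_v$ vanish. Now \eqref{gram} gives \eqref{m2}.
\end{proof}

\subsection{Recovering the lengths}

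By Lemma \ref{classes}(5), thick components correspond to thick components. For a fixed class $C$ and an atom $\alpha\neq C$, write $m^\alpha:=\delta_C-\delta_\alpha$. Then $\sigma_C(m^\alpha)=B_1(t-t_\alpha)\,dt$.

\begin{lem}\label{fourth}
We have $\kappa_C^4=1$ for every class $C$.
\end{lem}

\begin{proof}
Suppose first that $C$ has at most one thick component. Choose $\alpha$ in that component if there is one, and arbitrarily otherwise. Place the origin at $t_\alpha$. The form equal to $(t^2-t)/2$ on $C$ and to zero elsewhere has divergence $\sigma_C(m^\alpha)$. Its pairing with a cycle $\gamma$ is $-\ell_Ce_C(\gamma)/12$. Subtracting its projection to $Z$, we find
\[
E(\sigma_Cm^\alpha,\sigma_Cm^\alpha)=\ell_C\Big(\frac1{120}-\frac{\ell_C\pr{e_C}{e_C}}{144}\Big),
\]
where $Z^*$ carries the dual pairing. The bracket is nonzero, since the energy is positive. It is the same for $\Gamma'$, since $\ell_Ce_C^2=\ell'_Ce_C'^2$. So \eqref{m2} gives $\ell'_C=c\kappa_C^2\ell_C$, and \eqref{m1} gives $\kappa_C^4=1$.

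In general, take a circuit of $\Gamma$ through $C$. The nonzero multiples of circuits are the nonzero cycles supported on a minimal set of classes. So our circuit is a multiple of a circuit of $\Gamma'$, and $\kappa_T^2$ is the same for all classes $T$ on it. We conclude by Lemma \ref{classes}(5).
\end{proof}

Suppose that $C$ has no thick component, so that it is itself a circuit. Then $i_C=0$, and $I(\sigma_Cm^\alpha)$ equals $\frac12B_2(t-t_\alpha)$ on $C$ and zero elsewhere. Put $\tau:=t_\beta-t_\alpha$. The classical identity
\[
\int_0^1B_i(t+\tau)B_j(t)\,dt=(-1)^{j-1}\frac{i!\,j!}{(i+j)!}B_{i+j}(\tau)
\]
gives $E(\sigma_Cm^\alpha,\sigma_Cm^\beta)=-\ell_CB_4(\tau)/24$ and $E(\sigma_Cm^\alpha,m^\beta)=\ell_CB_3(\tau)/6$. By \eqref{m1}, \eqref{m2} and Lemma \ref{fourth}, we get $B_4(\tau')=B_4(\tau)$, and so
\begin{equation}\label{circle}
\tau'\equiv\pm\tau\pmod\Z,\qquad \kappa_CB_3(\tau')=B_3(\tau).
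\end{equation}

\begin{lem}\label{positive}
We have $c\in\Q_{>0}$.
\end{lem}

\begin{proof}
If two atoms $\alpha\neq\beta$ are not ends, apply \eqref{m3} to $m=n=\delta_\alpha-\delta_\beta$.

Suppose next that a class $C$ is the only atom which is not an end. Then $C$ is a circuit and $g=1$, so there are two ends $\alpha\neq\beta$. We have $E(m^\alpha,m^\beta)=\ell_CB_2(\tau)/2+d$, where $d$ is the length of the common part of the paths from $\alpha$ and $\beta$ to $C$. If $\tau=0$, this number is positive for both graphs. If $\tau\neq0$, then $d=d'=0$, and $B_2(\tau')=B_2(\tau)\neq0$ by \eqref{circle} and because $\tau$ is rational. In both cases \eqref{m3} gives the claim.

In the remaining case both graphs are trees. Take an edge of $\Gamma$ which is not a tail. Each of its sides contains two ends or an atom which is not an end. So we can choose atoms $\alpha_1,\alpha_2$ on one side and $\beta_1,\beta_2$ on the other, with no end repeated. The numbers
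\[
E(\delta_{\alpha_1}-\delta_{\beta_1},\delta_{\alpha_2}-\delta_{\beta_2}),\qquad E(\delta_{\alpha_1}-\delta_{\beta_2},\delta_{\alpha_2}-\delta_{\beta_1})
\]
are signed overlaps of paths, and both are positive. By \eqref{m3}, the corresponding rational numbers for $\Gamma'$ are $c$ times these. They cannot both be negative, by the four-point condition in the tree $\Gamma'$.
\end{proof}

By \eqref{m1} and the last two lemmas, $\kappa_C=\pm1$. We reverse the orientation of some classes of $\Gamma'$ to make all $\kappa_C$ equal to $1$. We also divide all lengths in $\Gamma'$ by $c$. This leaves the values of the forms $I'(m)$ unchanged and divides energies by $c$. Now $Z$ and $Z'$ have the same image in $k^{\{\text{classes}\}}$, and after renaming the $s_v$ we have
\begin{equation}\label{normal}
\ell'_C=\ell_C,\qquad i'_C=i_C,\qquad E'(m,m)=E(m,m)+\sum_{v\ \rm end}s_vm_v^2 .
\end{equation}

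\begin{lem}\label{positions}
For each class $C$ and suitable origins, $t'_\alpha=t_\alpha$ for all atoms $\alpha\neq C$.
\end{lem}

\begin{proof}
If $C$ has no thick component, this follows from \eqref{circle}, since $B_3$ is odd and vanishes only on $\frac12\Z$. Otherwise place the origin at a thick component $K$. There is a relation $e_C+\sum_{T\subset K}n_Te_T=0$, valid in both graphs. Let $\alpha$ lie in another component, with $0<t_\alpha<1$. There is a form with divergence $m^\alpha$ which vanishes on $K$, and which on $C$ equals $t$ for $t<t_\alpha$ and $t-1$ for $t>t_\alpha$. It differs from $I(m^\alpha)$ by a cycle, and its mean on $C$ is $t_\alpha-\frac12$. Hence
\[
t_\alpha-\tfrac12=i_C(m^\alpha)+\sum_{T\subset K}n_T\,i_T(m^\alpha),
\]
and the right side is the same for $\Gamma'$.
\end{proof}

\subsection{Recovering the incidence relations}

\begin{proof}[Proof of Theorem \ref{graph}]
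Every component of $\Gamma\setminus C$ contains an atom. So Lemma \ref{positions} identifies the edges of each class in the two graphs, with their lengths and orientations. By \eqref{current}, $I(m)=I'(m)$ on all these edges.

We turn to the bridges. Each one splits $\cA$ into two nonempty parts, and distinct bridges give distinct splits, by Lemma \ref{classes}(4). On a bridge, $I(m)$ is up to sign the mass of $m$ on one side. Let $d(\alpha,\beta)$ be the total length of the bridges between two atoms. Then \eqref{normal} gives
\[
d'(\alpha,\beta)=d(\alpha,\beta)+s_\alpha+s_\beta\qquad(\alpha\neq\beta),
\]
where $s_\alpha:=0$ if $\alpha$ is not an end. There is an atom which is not an end, or else there are at least three ends. So the $s_v$ are rational. Lengthening the tail at $v$ by $|s_v|$ in one of the two graphs, we may assume that $d=d'$.

The distances between labelled vertices of a tree determine the splits given by its edges and their lengths \cite{Bu}. Explicitly, the length attached to a partition $\cA=\cA_1\sqcup\cA_2$ is the positive part of
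\[
\tfrac12\min_{\alpha_i\in\cA_1,\ \beta_i\in\cA_2}\big(d(\alpha_1,\beta_1)+d(\alpha_2,\beta_2)-d(\alpha_1,\alpha_2)-d(\beta_1,\beta_2)\big).
\]
Apply this to the trees obtained by contracting all classes. We obtain a bijection of the bridges. Altogether we have a bijection of oriented edges which preserves lengths, cycles and the forms $I(m)$.

It remains to see that this bijection respects incidence. The boundary map $\partial$ identifies the $1$-chains modulo cycles with the $0$-chains of degree zero. So we get a linear isomorphism $\Psi$ between the latter spaces, with $\Psi\partial=\partial'$. For an edge $e$ from $e^-$ to $e^+$, a class $C$ and $v\in\Sigma$, put
\[
\md(e):=\tfrac12(e^++e^-),\qquad\md(C):=\sum_{e\in C}\frac{\ell_e}{\ell_C}\md(e),\qquad\md(v):=v .
\]
Test $\dv I(m)=m$ against functions which are linear on the edges. We find that the $1$-chain of the edge means of $I(m)$ has boundary $-\sum m_\alpha\md(\alpha)$. Hence $\Psi$ extends to an affine bijection between the $0$-chains of degree one which respects $\md(\alpha)$ for every atom $\alpha$. In particular it extends $\Sigma\cong\Sigma'$.

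Let $e$, $f$ be consecutive edges of a class $C$, and let $K$ be the component between them. If $\gamma$ is a cycle with $e_C(\gamma)=1$, then $f^--e^+$ is the boundary of the part of $\gamma$ supported on the classes in $K$. This description holds in both graphs. So $\Psi$ respects $\md(f)-\md(e)$. Since it respects $\md(C)$, it respects each $\md(e)$, and hence the endpoints $e^\pm=\md(e)\pm\frac12\partial e$.

Finally let $e$ be a bridge. The splits tell us on which side of $e$ every other edge lies. This is clear for an edge in a class, and another bridge lies on a given side exactly when one of its parts is properly contained in the set of atoms of that side. Each side contains a vertex which is already matched; choose $u$ on the side of $e^-$ and $w$ on the other. Take a $1$-chain with boundary $w-u$. In both graphs, its part on the side of $u$ has boundary $e^--u$. So $\Psi$ respects $e^-$, and hence $e^+$.

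Thus the bijection $\Psi$ carries the endpoints of every edge to those of the corresponding edge. This is the required isomorphism.
\end{proof}

\section{End of the proof and an application}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (2) follows from Proposition \ref{energy} and Theorem \ref{graph}.

In (1), clearly (b) implies (a). Assume (a). If both curves are smooth, (c) holds. In type $(1,1)$ there are two graphs up to homothety, and they are distinguished by the vanishing of $N_0$. In all other cases (c) follows from (2), applied to $\varphi$ or to $\varphi^{-1}$.

Assume (c), with ratio $c=\lambda^2$. Scale the tails as well, and take $\gamma'_j:=\lambda^{-1}\gamma_j$. Let $\varphi:\wh L\to\wh L'$ send each generator of degree $d$ to $\lambda^d$ times the corresponding generator. Then $\varphi(a)=ca'$ and $\varphi(b)=cb'$. By \eqref{rec}, $\varphi(p)=cp'$ and $\varphi(\psi)=\psi'$. So $\varphi N=N'\varphi$ by \eqref{defN}, and (b) follows from Proposition \ref{model}.

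The first claim of (4) is proved in the same way, since Section 3 covers this case. In genus zero $N$ vanishes on $L^{\rm ab}$, so $G_1$ does not distinguish smooth curves from singular ones. The latter exist when $r\geq4$.

We prove (3). Take a vertex $v$ of genus $g-1$ carrying all $r$ legs. Attach to it a loop of length $\ell$ by a bridge of length $d\geq0$, where $d=0$ means that the loop is based at $v$. Since $2g+r>3$, this graph is stable. For integers $\ell>0$ and $d\geq0$, it is the dual graph of a stable log curve with a section. The Lie algebra $L$ does not depend on $\ell$ and $d$.

Put $z:=[a_1,b_1]$, and parametrize the loop by $t\in[0,1]$ from its vertex. Then $p_2=-B_1(t)z$ on the loop, and $p_2=-z$ on the bridge oriented towards $v$. For $n\geq3$, the form $p_n$ is a multiple of $B_{n-1}(t)(\ad a_1)^{n-1}b_1$ on the loop and zero elsewhere. We may change the additive constants in $\psi$. Take $\psi_2=-\frac\ell2B_2(t)z$ on the loop, and $\psi_n=0$ off the loop for $n\geq3$.

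Then $N_2$ kills $a_1$ and $b_1$, and on the other generators it is
\[
-\Big(\frac\ell{12}+d\Big)\ad z .
\]
On the loop, $\psi_3$ is proportional to $B_3(t)$, which has mean zero, and $[\psi_2,p_2]=0$. So $N_3=0$. For $n\geq4$, $N_n$ maps $a_1$ and $b_1$ into $\Fil^5$ and kills the other generators. Hence the action of $N$ on $L/\Fil^5$ depends only on $\ell/12+d$. The identity of $L/\Fil^5$ is therefore an admissible isomorphism between the curves with $(\ell,d)=(13,0)$ and $(\ell,d)=(1,1)$.
\end{proof}

\begin{rem}
For marked curves, the condition on the residues cannot be dropped, even if the type is fixed. Consider two graphs of type $(1,5)$ with a single edge $e$ of length $1$. Let the pairs (genus, number of legs) at its two vertices be $(1,2),(0,3)$ in the first graph and $(0,4),(1,1)$ in the second. Normalize $\psi$ to vanish at the first vertex. In both cases $L$ is free on $p_e$, three more elements at the first vertex, and two at the second. The derivation $N$ kills the first four and equals $\ad p_e$ on the last two. So the pairs $(\wh L,N)$ are isomorphic, while the graphs are not.
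\end{rem}

\subsection{Application to $l$-adic fundamental groups}

After Section 2 we used only the pair $(\wh L,N)$. So the theorem carries over to the setting of \cite{Od} and \cite{BD}.

\begin{cor}
Let $K$ be a finite extension of $\Q_p$ and let $l\neq p$. Consider two proper smooth geometrically connected curves of genus at least $2$ over $K$ with semistable reduction. Suppose that the five-step quotients of their geometric $\Q_l$-unipotent fundamental groups are isomorphic, compatibly with the outer action of the inertia group. Then the geometric dual graphs of their stable reductions, with genera and thicknesses, are homothetic.
\end{cor}

\begin{proof}
We use the non-abelian Picard--Lefschetz formula (\cite{Od}, \cite{AMO}; see also \cite{BD}). Cut a closed oriented surface along disjoint circles according to the dual graph, and let $\mathbf t$ be the product of the $\ell_e$-th powers of the Dehn twists along them. The formula says that the geometric pro-$l$ fundamental group is the pro-$l$ completion of the surface group, and that inertia acts through its quotient $\Z_l(1)$, a generator acting as the outer automorphism $\mathbf t^u$ for some $u\in\Z_l^\times$.

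Take $k=\overline\Q_l$. Since $N$ is homogeneous of weight $2$, we have $(\wh L,uN)\cong(\wh L,N)$. So it suffices to prove the analogue of Proposition \ref{model} for the unipotent completion of the surface group and $\mathbf t^{\pm1}$.

As before, we may puncture the surface once. Let $\pi_v$ be the fundamental groups of the pieces, with boundary loops $\rho_e$. Lemma \ref{pres} holds for the completion of $\pi_v$, with $R_e$ conjugate to $\log\rho_e$: the same approximation applies, starting from the standard presentation. The group of the mapping torus is glued from the groups $\pi_v\times\langle t_v\rangle$ by the identifications $\rho_{\bar e}=\rho_e^{-1}$ and $t_w=t_v\rho_e^{\ell_e}$. These are the exponentials of \eqref{glue}. Hence the formulas in the proof of Proposition \ref{model}, with $t_v\mapsto\exp A_v$, map this group to $\exp(\wh L\rtimes kN)$. The induced map from the completed surface group to $\exp\wh L$ is surjective by the same argument with characters. Both sides are free of rank $2g$, so it is an isomorphism.
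\end{proof}

\begin{thebibliography}{AMO95}

\bibitem[AIK15]{AIK} F.~Andreatta, A.~Iovita and M.~Kim, A $p$-adic non-abelian criterion for good reduction of curves, Duke Math. J. {\bf 164} (2015), 2597--2642.

\bibitem[AMO95]{AMO} M.~Asada, M.~Matsumoto and T.~Oda, Local monodromy on the fundamental groups of algebraic curves along a degenerate stable curve, J. Pure Appl. Algebra {\bf 103} (1995), 235--283.

\bibitem[BD19]{BD} L.~A.~Betts and N.~Dogra, The local theory of unipotent Kummer maps and refined Selmer schemes, arXiv:1909.05734.

\bibitem[Bu71]{Bu} P.~Buneman, The recovery of trees from measures of dissimilarity, in Mathematics in the Archaeological and Historical Sciences, Edinburgh Univ. Press, 1971, pp.~387--395.

\bibitem[CV10]{CV} L.~Caporaso and F.~Viviani, Torelli theorem for graphs and tropical curves, Duke Math. J. {\bf 153} (2010), 129--171.

\bibitem[CK17]{CK} R.~Cheng and E.~Katz, Combinatorial iterated integrals and the harmonic volume of graphs, arXiv:1709.01175.

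\bibitem[CDS23]{CDS} B.~Chiarellotto, V.~Di~Proietto and A.~Shiho, Comparison of relatively unipotent log de Rham fundamental groups, Mem. Amer. Math. Soc. {\bf 288} (2023); arXiv:1903.03361.

\bibitem[Du26]{Du} Z.~Duan, Rigidity of good reduction in families of curves, arXiv:2611.35923.

\bibitem[KK14]{KK} N.~Kawazumi and Y.~Kuno, The logarithms of Dehn twists, Quantum Topol. {\bf 5} (2014), 347--423.

\bibitem[Mo07]{Mo} S.~Mochizuki, A combinatorial version of the Grothendieck conjecture, Tohoku Math. J. {\bf 59} (2007), 455--479.

\bibitem[Od95]{Od} T.~Oda, A note on ramification of the Galois representation on the fundamental group of an algebraic curve II, J. Number Theory {\bf 53} (1995), 342--355.

\end{thebibliography}
\end{document}
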